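# Finite-Size Rounding of Hopf Singularities to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** At a supercritical Hopf bifurcation, deterministic time averages generically develop a kink. We determine what replaces this singularity in a system of finite size $\Omega$. For Markov jump processes and diffusions in any dimension, we prove that the stationary average of every smooth observable equals $\alpha+\beta\,\Omega^{-1/2}\Phi(\Omega^{1/2}\nu)$. The error is smaller than any power of $|\mu|+\Omega^{-1/2}$, where $\mu$ is the distance from onset. Here $\Phi$ is the mean of a truncated Gaussian, the functions $\alpha,\beta,\nu$ are smooth in $\mu$ and $1/\Omega$, and $\nu$ is the same for all observables. The deterministic integer-power law and the known leading-order crossover are two limits of this formula. It also shows that noise generically cuts off the Ehrenfest-like hierarchy of Hopf singularities at third order. At a degenerate Hopf point of codimension $k$, we show that $k$ scaling functions suffice to all orders in the critical window.

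---

*Introduction.—* Phase transitions are sharp only in a macroscopic limit. At finite size $\Omega$, fluctuations round the singularities, and the rounded form is what one measures. This matters at the onset of self-sustained oscillations, since biochemical clocks and low-power circuits operate with modest numbers of molecules or charges [1,2].

The macroscopic limit is well understood. Remlein and Esposito [3] showed that time averages past a supercritical Hopf bifurcation expand in integer powers of the distance $\mu$ from onset. They classified observables by the first discontinuous derivative and left noisy finite systems open. Related deterministic results concern the mean state [4] and the entropy production [5].

At finite size, the system-size expansion [6] breaks down at onset. The usual substitute is a cubic amplitude equation with additive noise, in which the squared amplitude has a truncated Gaussian distribution. This description goes back to laser theory [7] and stochastic normal forms [8]. It has been applied to entropy production [9], ring oscillators [2] and information flow [10]. These reductions are formal and keep the leading-order amplitude distribution. Aleandri and Dai Pra [11] proved convergence to the amplitude equation for diffusions at $\mu=0$, over finite rescaled times.

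Beyond leading order, further nonlinearities, state-dependent noise, stable modes and the discreteness of jumps all contribute. A direct expansion produces a new correction to scaling at every order. Do these corrections change the form of the singularity?

We prove that they do not. All of them are absorbed into three smooth functions, and the scaling function is unchanged. The error bound holds for every ratio of $\mu$ to $\Omega^{-1/2}$. It requires no detailed balance, rotational symmetry or diffusion approximation.

The proof draws on three established ideas: operator normal forms from semiclassical analysis [12], the change of variables behind uniform expansions of integrals [13], used formally for critical fluctuations in Ref. [14], and the generator form of Stein's method [15].

*Observable singularities without noise.—* Let $\dot x=f(x,\mu)$, $x\in\mathbb R^n$, have a fixed point $x_*(\mu)$, and put $x_c=x_*(0)$. Assume that the Jacobian $J$ at $x_c$ has simple eigenvalues $\pm i\omega\neq0$ and that all other eigenvalues have negative real part. Let $q$ be a left eigenvector for $i\omega$, and set $z=q\cdot(x-x_c)$. The normal-form amplitude $r\simeq|z|$ obeys $\dot r=\kappa\mu r+l_1r^3+\dots$, and we assume $\kappa>0>l_1$.

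Let $\Delta A$ be the time average of an observable $A$ minus $A_*(\mu)=A(x_*(\mu))$. By Ref. [3], it vanishes for $\mu<0$, while

$$\Delta A\sim\sum_{j\ge1}a_j\mu^j,\qquad \mu\downarrow0. \tag{1}$$

The singularity order $n_*$ is the first $j$ with $a_j\ne0$.

*Observable singularities at finite size.—* Put $\varepsilon=1/\Omega$ and consider a Markov process with generator

$$Lg=\frac1\varepsilon\sum_\rho w_\rho\,[g(x+\varepsilon S_\rho)-g(x)]+v\cdot\nabla g+\varepsilon M:\nabla\nabla g. \tag{2}$$

There are finitely many jump vectors $S_\rho$. Near $x_c$, the rates $w_\rho\ge0$, the drift $v$ and the positive semidefinite matrix $M$ are smooth ($C^\infty$) in $(x,\mu,\varepsilon)$ up to $\varepsilon=0$. The macroscopic field $f=(\sum_\rho w_\rho S_\rho+v)|_{\varepsilon=0}$ is as above. The noise may be degenerate, provided that it reaches the critical mode:

$$d\equiv\sum_\rho w_\rho|q\cdot S_\rho|^2+2\,q\cdot M\bar q>0\quad\text{at }(x_c,0,0). \tag{3}$$

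We scale $q$ so that $d=-2l_1\equiv\gamma$, and set $\nu_c=2\kappa/\gamma$.

Let $\pi$ be any stationary law, so that $\int Lg\,d\pi=0$ for smooth $g$ of compact support. We write $\langle\cdot\rangle$ for its average conditioned on a fixed, sufficiently small neighborhood $U$ of $x_c$, with $\pi(U)>0$. The conditioning discards other attractors. It can be omitted if the states lie in a compact subset of the basin of $x_c$ at $\mu=0$ and the coefficients are smooth in that basin.

The mean of a unit Gaussian centered at $t$ and restricted to $[0,\infty)$ is

$$\Phi(t)=t+\frac{e^{-t^2/2}}{\int_{-\infty}^t e^{-u^2/2}\,du}. \tag{4}$$

Write $\mathcal O_K$ for a quantity bounded by $C_K(|\mu|+\sqrt\varepsilon)^K$ for all small $\mu$ and $\varepsilon$, with $C_K$ independent of $\mu$, $\varepsilon$ and $\pi$.

**Main result.** There is a smooth function $\nu(\mu,\varepsilon)=\nu_c\mu+O(\mu^2+\varepsilon)$, determined by the dynamics alone, with the following property. For every smooth observable $A(x,\mu,\varepsilon)$ there are smooth functions $\alpha_A$ and $\beta_A$ such that, for every $K$,

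$$\boxed{\;\langle A\rangle=\alpha_A(\mu,\varepsilon)+\beta_A(\mu,\varepsilon)\,\sqrt\varepsilon\;\Phi\!\left(\frac{\nu(\mu,\varepsilon)}{\sqrt\varepsilon}\right)+\mathcal O_K\;} \tag{5}$$

The Taylor series of $\nu,\alpha_A,\beta_A$ are unique, and each coefficient follows from finitely many linear equations. At $\varepsilon=0$, as Taylor series,

$$\alpha_A(\mu,0)=A_*(\mu),\qquad \beta_A(\mu,0)\,\nu(\mu,0)=\sum_{j\ge1}a_j\mu^j. \tag{6}$$

Since $\sqrt\varepsilon\,\Phi(\nu/\sqrt\varepsilon)\to\max(\nu,0)$, the limit $\varepsilon\to0$ returns Eq. (1). The case $K=2$ gives the classical crossover, now with an error bound:

$$\langle A\rangle=A_*(\mu)+a_1\mu_\Omega\Phi(t)+\mathcal O_2,\qquad t=\frac{\mu}{\mu_\Omega},\qquad \mu_\Omega=\frac1\kappa\sqrt{\frac{|l_1|d}{2\Omega}}. \tag{7}$$

The width $\mu_\Omega=\sqrt\varepsilon/\nu_c$ does not depend on the scaling of $q$.

In any window $|\mu|\le\Omega^{-b}$ with $b>0$, the error in Eq. (5) is smaller than every power of $1/\Omega$. The condition $\nu=0$ defines a finite-size critical point common to all observables. Its shift expands in integer powers of $1/\Omega$ and is therefore much smaller than $\mu_\Omega$. For any two observables, $\beta_{A'}\langle A\rangle-\beta_A\langle A'\rangle$ is regular to all orders.

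*Truncation of the hierarchy.—* Call the second term of Eq. (5) $A_{\rm sing}$, and keep $t$ bounded. For $n_*=1$ or $2$, its leading form is fixed by the deterministic singularity and the width:

$$A_{\rm sing}=a_{n_*}\mu_\Omega^{n_*}\left[t^{n_*-1}\Phi(t)+O(\sqrt\varepsilon)\right]. \tag{8}$$

For $3\le n_*\le\infty$, the noise-induced coefficient $\beta_{01}=\partial_\varepsilon\beta_A(0,0)$ enters at leading order:

$$A_{\rm sing}=\left(a_3\mu_\Omega^3t^2+\beta_{01}\varepsilon^{3/2}\right)\Phi(t)+O(\varepsilon^2). \tag{9}$$

The deterministic averages do not constrain $\beta_{01}$. Adding the total time derivative $\lambda f\cdot\nabla|z|^4$ to $A$ changes none of them, but it shifts $\beta_{01}$ by $-4\gamma\lambda$ (Appendix D). Thus $\beta_{01}\neq0$ for all but one value of $\lambda$. In this sense the generic size of the singular part is $\Omega^{-\min(n_*,3)/2}$, and only three classes survive in the critical window.

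For $n_*\ge4$, the difference quotient of $\langle A\rangle$ in $\mu$ of order $j\ge4$, taken with step $1/\Omega$, equals

$$\Omega^{(j-3)/2}\left[\beta_{01}\nu_c^{\,j}\,\Phi^{(j)}(t)+o(1)\right]. \tag{10}$$

The response of order $n_*$, which only jumps in the deterministic theory, then generically diverges with system size.

*Degenerate Hopf bifurcations.—* Suppose that the first nonzero Lyapunov coefficient is the $k$th and is negative. In a generic unfolding, parameters $\mu=(\mu_0,\dots,\mu_{k-1})$ can be chosen so that the squared amplitude $s$ has the normal form

$$\dot s=\gamma s\left[p_\mu(s)+O(|\mu|s^k+s^{k+1})\right],\qquad p_\mu(s)=\sum_{j<k}\mu_js^j-s^k. \tag{11}$$

Again $q$ is scaled so that $d=\gamma>0$. Let $m_j(\nu,\varepsilon)$ be the $j$th moment of the density proportional to $\exp(\varepsilon^{-1}\int_0^\sigma p_\nu)$ on $\sigma\ge0$. Then, for every $K$ and $C_0$,

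$$\langle A\rangle=\alpha_A+\sum_{j=1}^k\beta_{A,j}\,m_j(\nu,\varepsilon)+O(\varepsilon^K) \tag{12}$$

uniformly in the critical window $|\mu_j|\le C_0\varepsilon^{(k-j)/(k+1)}$. The functions $\alpha_A$, $\beta_{A,j}$ and $\nu=(\nu_0,\dots,\nu_{k-1})$ are smooth in $(\mu,\varepsilon)$, and $\nu$ does not depend on $A$.

*Origin of the error-function law.—* We outline the mechanism for $k=1$. The complete proofs are in Appendices A–D.

A function of the form $Lu$ has zero stationary mean, so observables matter only modulo the range of $L$. Modulo this range, the rotation removes all dependence on the phase, and the contraction removes the stable coordinates. The saturating nonlinearity then lowers every power of $s=|z|^2$ above the first. Hence

$$A=\alpha_A+\beta_AI+Lu$$

to all orders, with one dressed intensity $I=s+\dots$ shared by all observables.

It remains to find $\langle I\rangle$. The variable $s$ is a squared radius in a plane, and this forces the reduced generator to end in a factor $s\partial_s$. The remaining factor can be transformed into $\varepsilon\partial_\sigma+\nu-\sigma$ by a change of variable $\sigma(s)$ that fixes the endpoint $s=0$. Acting on functions that vanish at zero, this operator characterizes the Gaussian on a half-line. The distance $\nu$ from its center to the endpoint is the one quantity that cannot be transformed away.

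*Examples.—* Condition (3) is automatic for a reaction network with positive rates once conserved quantities are eliminated. The stationary work and entropy production rates are linear combinations of the $\langle w_\rho\rangle$, so Eq. (5) applies to them. We work out two other cases explicitly.

*Solvable oscillator: quintic saturation.—* Take $\dot z=[i\omega+\frac12(\mu-s-\xi s^2)]z$ with $\xi\ge0$ and isotropic additive noise with $d=1$. One step of the recursion (A4) gives $\sigma=s+\xi(s^2+\mu s)/3$ and

$$\nu=\mu-\frac\xi3(\mu^2+2\varepsilon)+\mathcal O_3,\qquad
\langle s\rangle=-\frac{\xi\varepsilon}3+\Big(1-\frac{2\xi\mu}3\Big)\sqrt\varepsilon\,\Phi\Big(\frac\nu{\sqrt\varepsilon}\Big)+\mathcal O_3. \tag{13}$$

For $\varepsilon\to0$ and $\mu>0$, this gives the cycle $s=\mu-\xi\mu^2+\dots$. At $\mu=0$ it gives $\sqrt{2\varepsilon/\pi}-\xi\varepsilon\,[1-4/(3\pi)]$. Both agree with direct expansions of the exact density, which is proportional to $\exp[(\mu s-s^2/2-\xi s^3/3)/\varepsilon]$.

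*Electronic oscillator: CMOS ring.—* Consider the ring of Refs. [2,3] with an odd number $N$ of stages. The voltage $x_i$ jumps by $\pm\varepsilon$, with $w_{i\pm}=e^{a\mp x_{i-1}}+e^{\pm(x_{i-1}-x_i)}$ up to smooth $O(\varepsilon)$ corrections. With $c_N=\cos(\pi/N)$ and $\mu=a-\ln(1+1/c_N)$, Appendix E gives

$$\mu_\Omega=(1+2c_N)\sqrt{\frac{\varepsilon}{4Nc_N(1+c_N)}}. \tag{14}$$

Take as observable the macroscopic entropy production rate

$$\dot\Sigma(x)=2a\sum_i[e^a\cosh x_{i-1}-\cosh(x_i-x_{i-1})].$$

For $N\ge5$ its kink is rounded according to Eq. (7). For $N=3$ the kink cancels [2], and $n_*=2$ was found numerically [3]. We obtain

$$\langle\dot\Sigma\rangle-\dot\Sigma(0)=2\varepsilon\ln3\,[\,2t\Phi(t)-1\,]+\mathcal O_3,\qquad t=\frac{3\mu}{2\sqrt\varepsilon}. \tag{15}$$

The limit $t\to\infty$ gives the deterministic coefficient $a_2=9\ln3$.

*Conclusion.—* One scaling function and one scaling field describe all smooth observables at a noisy supercritical Hopf bifurcation, to all orders in $\mu$ and $1/\Omega$. The first two deterministic singularity classes have universal finite-size forms, while the higher ones generically merge at order $\Omega^{-3/2}$.

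Like Eq. (1), the expansions are asymptotic. We do not claim that they converge, and they do not resolve terms that vanish faster than every power of $|\mu|+\Omega^{-1/2}$. For $k\ge2$ the result is restricted to the critical window. Time correlations and spatially extended systems are not covered.

---

## End Matter

We treat all $k\ge1$ together. The nondegenerate case is $k=1$, with $\mu_0=\nu_c\mu$, $\nu_0=\nu$ and $m_1=\sqrt\varepsilon\,\Phi(\nu/\sqrt\varepsilon)$.

### Appendix A: Normal form of the generator

**Coordinates.** Move $x_*(\mu)$ to the origin and choose coordinates $x=(z,\bar z,y)$ in which $J=\mathrm{diag}(i\omega,-i\omega,J_s)$. The noncritical eigenvalues lie strictly to the left of both the imaginary axis and the critical pair. By the strong stable manifold theorem with parameters [16], the invariant manifold tangent to their eigenspace is a graph $z=H(y,\mu)$, with $H$ jointly $C^\infty$. Replace $z$ by $z-H$. Then $f(0,\mu)=0$, and $f$ is tangent to $\{z=0\}$.

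In these coordinates the jumps are $\varepsilon$ times smooth functions of $(x,\mu,\varepsilon)$. Taylor's formula in $\varepsilon$ gives

$$Lg=f\cdot\nabla g+\sum_{j=1}^{K-1}\varepsilon^j\!\!\sum_{1\le|b|\le j+1}\!\!c_{jb}(x,\mu)\,\partial^bg+O\Big(\varepsilon^K\max_{1\le|b|\le K+1}\|\partial^bg\|_\infty\Big), \tag{A1}$$

with smooth $c_{jb}$.

Give $x_i,\ \partial_i,\ \mu_j,\ \varepsilon$ the *weights* $1,\ -1,\ 2k-2j,\ 2k+2$. The rest of this appendix concerns formal series ordered by weight. We write "h.w." for terms of higher weight.

Let $\mathfrak g$ consist of the series in monomials $\mu^i\varepsilon^jx^a\partial^b$ with $1\le|b|\le j+1$ whose $j=0$ part vanishes at $x=0$ and is tangent to $\{z=0\}$. It is closed under commutators, and its subspace of each weight is finite dimensional. The Taylor series of $L$ lies in $\mathfrak g$ and begins with $L_0=Jx\cdot\nabla$, of weight zero.

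Put $s=|z|^2$, $\Theta=s\partial_s$, $P=\varepsilon\partial_s$ and $B=P+p_\mu(s)$. The operator $B$ has weight $2k$.

**Step 1: removing the phase and the stable modes.** *There are $T=e^{\chi_1}e^{\chi_2}\cdots$, with $\chi_r\in\mathfrak g$ of weight $r$, and $\tilde L\in\mathfrak g$ such that*

$$LT=T\tilde L,\qquad T1=1,\qquad \tilde L\,G(s)=\gamma E\,\Theta G \tag{A2}$$

*for every function $G$, where $E=B+\text{h.w.}$ is a series in $\mu,\varepsilon,s,P$.*

Choose complex coordinates $y$ in which $J_s$ has Jordan form, with eigenvalues $\lambda_i$. The semisimple part of $[L_0,\cdot\,]$ multiplies the monomial $\mu^i\varepsilon^jz^a\bar z^{a'}y^c\partial_z^b\partial_{\bar z}^{b'}\partial_y^{c'}$ by

$$i\omega(a-a'-b+b')+\lambda\cdot(c-c').$$

Call the monomial resonant if this number is zero. The map $[L_0,\cdot\,]$ is invertible on the span of the nonresonant monomials of each weight, and it preserves reality. Conjugation by $e^{\chi_r}$ adds $[L_0,\chi_r]$ at weight $r$ and changes nothing below. Induction on $r$ therefore makes $\tilde L$ resonant.

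Monomials with $c'\ne0$ annihilate $G(s)$. If $c'=0$, resonance forces $c=0$, because $\operatorname{Re}\lambda_i<0$. It then forces $a-b=a'-b'$. By symmetry assume $b'\ge1$. Testing on powers of $s$ shows that the monomial acts on $G(s)$ as

$$\mu^i\varepsilon^j\,s^a\partial_s^b\,(\Theta-1)\cdots(\Theta-b'+1)\,\Theta.$$

The factor in front of the last $\Theta$ has order $b+b'-1\le j$. It is therefore a polynomial in $\mu,\varepsilon,s,P$.

The $j=0$ part of $\tilde L$ is a Poincaré normal form of $f$. Its radial part is $\gamma p_\mu\Theta+\text{h.w.}$, since the remaining freedom $s\mapsto s(1+\text{h.w.})$ does not affect the lowest weight. Terms with $j\ge1$ have weight at least $2k$. At that weight the conjugations change only their nonresonant part. The surviving term that acts on $G(s)$ is $\varepsilon d\,\partial_z\partial_{\bar z}=\gamma P\Theta$. This proves Eq. (A2).

**Step 2: reduction to a first-order operator.** *There are series $h=1+\text{h.w.}$ and $\sigma=s(1+\text{h.w.})$ in $(s,\mu,\varepsilon)$, series $\nu_j=\mu_j+\text{h.w.}$ in $(\mu,\varepsilon)$, and a series $W=1+\text{h.w.}$ in $(\mu,\varepsilon,s,P)$, such that*

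$$E\circ h=W\circ\Big[\frac1{\sigma'}P+p_\nu(\sigma)\Big],\qquad W1=1. \tag{A3}$$

Primes denote $\partial_s$. Start from $h=W=1$, $\sigma=s$ and $\nu=\mu$. At a given stage, let $e$ be the lowest-weight part of the left side minus the right side. Substituting $P=B-p_\mu$ and inducting on the degree in $P$, write $e=e_0+e_1B$, where $e_0$ is a polynomial in $(s,\mu,\varepsilon)$.

Homogeneous increments $\hat h,\hat W,\hat\sigma,\hat\nu_j$ cancel $e$ if

$$e+B\circ\hat h-\hat WB+\hat\sigma'P-p_\mu'\hat\sigma-\sum_{j<k}\hat\nu_js^j=0.$$

We have $B\circ\hat h=\hat hB+\varepsilon\hat h'$ and $\hat\sigma'P=\hat\sigma'B-\hat\sigma'p_\mu$. Let $e_1[1]$ denote $e_1$ applied to the constant function, and choose

$$\hat h=-\hat\sigma'-e_1[1],\qquad \hat W=e_1-e_1[1].$$

Then $\hat W1=0$ and all terms ending in $B$ cancel. What remains is

$$(p_\mu\hat\sigma)'+\varepsilon\hat\sigma''+\sum_{j<k}\hat\nu_js^j=e_0-\varepsilon\,(e_1[1])'. \tag{A4}$$

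For $\hat\sigma=s^i$ with $i\ge1$, the first two terms give $-(i+k)s^{i+k-1}$ plus lower powers of $s$. Descending in degree, $\hat\sigma$ thus matches all powers of degree at least $k$, and the $\hat\nu_j$ match the rest. The solution has $\hat\sigma(0)=0$. Induction on the weight proves Eq. (A3).

**Step 3: decomposition of observables.** *Put $I_j=TW\sigma^j=s^j+\text{h.w.}$ Every series $A(x,\mu,\varepsilon)$ can be written as*

$$A=\alpha+\sum_{j=1}^k\beta_jI_j+Lu, \tag{A5}$$

*where $\alpha$ and the $\beta_j$ are series in $(\mu,\varepsilon)$.*

The operator $L_0$ is invertible on the span of the monomials other than $\mu^i\varepsilon^js^a$. The lowest-weight part of $A$ is therefore $L_0u_0+A_0(s,\mu,\varepsilon)$. For $i\ge1$, the polynomial $B\Theta s^i$ has top term $-i\,s^{i+k}$. Hence

$$A_0=\hat\alpha+\sum_{j=1}^k\hat\beta_js^j+\gamma B\Theta G_0$$

for a homogeneous polynomial $G_0$. By Eq. (A2), subtracting $\hat\alpha+\sum_j\hat\beta_jI_j+L(u_0+TG_0)$ from $A$ raises its lowest weight. Iteration proves Eq. (A5).

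### Appendix B: Concentration of the stationary law

Define

$$\eta=\varepsilon^{1/(k+1)},\qquad \delta=\sqrt\eta+\sum_{j<k}|\mu_j|^{1/(2k-2j)},\qquad \varrho=\delta+|x|.$$

For $k=1$, $\delta^2$ is comparable to $|\mu|+\sqrt\varepsilon$. A smooth function whose Taylor series starts at weight $r$ is $O(\varrho^r)$.

At $\varepsilon=0$, $T$ is a formal change of coordinates fixing the origin. Let $Z$ and $Y$ be $Tz$ and $Ty$ at $\varepsilon=0$, truncated at weight $2k+2$. In real coordinates $y$, let $Q>0$ solve $J_s^{\mathsf T}Q+QJ_s=-\mathbb 1$. Set $V=|Z|^2+Y^{\mathsf T}QY$, which is comparable to $|x|^2$.

Every resonant term in the equation for $y$ contains a factor $y$. For small $\varrho$, Step 1 and Young's inequality therefore give

$$f\cdot\nabla V\le\gamma|Z|^2p_\mu(|Z|^2)-\tfrac12|Y|^2+C\varrho^{2k+3}\le C\delta^{2k+2}-cV^{k+1}.$$

Let $F=e^{V/\eta}$. A jump changes $V$ by $O(\varepsilon|x|+\varepsilon^2)$. Using $e^u\le1+u+u^2$ for $|u|\le1$, and $\eta\le\delta^2$, we find

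$$LF\le\frac F\eta\left[f\cdot\nabla V+C\eta^kV+C\varepsilon\right]\le\frac F\eta\left[C'\delta^{2k+2}-c'V^{k+1}\right] \tag{B1}$$

on $\mathcal V=\{V<V_0\}$, for a small fixed $V_0$.

We now use a local version of the usual drift argument [17]. Let $\zeta\le0$ be smooth, concave and nondecreasing, and let it vanish on $[e^{V_0/\eta},\infty)$. Extend $\zeta(F)$ by zero outside $\mathcal V$. Concavity gives $L\zeta(F)\le\zeta'(F)LF$ inside $\mathcal V$, and $L\zeta(F)\le0$ outside. Stationarity then gives $\int_{\mathcal V}\zeta'(F)LF\,d\pi\ge0$. Letting $\zeta'(F)$ increase to the indicator of $\mathcal V$, we obtain $\int_{\mathcal V}LF\,d\pi\ge0$.

Choose $C_1$ so that the last bracket in Eq. (B1) is at most $-\delta^{2k+2}$ for $V\ge C_1\delta^2$. Splitting the integral at that level yields

$$\int_{\mathcal V}e^{(V-C_1\delta^2)/\eta}\,d\pi\le C\,\pi(\mathcal V).$$

For small $\delta$, the part of $\mathcal V$ outside any fixed ball around the origin thus has relative probability $O(e^{-c/\eta})$. In particular $\pi(U)\ge\pi(\mathcal V)/2$ for a fixed neighborhood $U\subset\mathcal V$. It follows that

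$$\langle\varrho^K\rangle=O(\delta^K)\quad\text{for every }K. \tag{B2}$$

Now let $g$ be defined on a small ball, with $g$ and its first two derivatives bounded by a power of $1/\varepsilon$. Multiply it by a fixed cutoff supported inside $U$ and equal to one near the origin. Then

$$\langle Lg\rangle=0. \tag{B3}$$

The cutoff alters $Lg$ only on a set whose contribution is smaller than every power of $\varepsilon$. We leave it implicit below.

Finally, suppose that the states lie in a compact subset of the basin of $x_c$. The converse Lyapunov theorem [18] provides a smooth $V$ on the basin, zero at $x_c$, that is positive and strictly decreasing along the $\mu=0$ flow elsewhere. For any fixed $V_1>0$ and small $\delta$, the same computation gives $LF\le-cF/\eta$ on $\{V\ge V_1\}$ and $LF\le CF/\eta$ on the rest. Hence $\pi(V\ge2V_1)\le Ce^{-V_1/\eta}$, and the conditioning can be dropped.

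### Appendix C: Remainder estimates

A subscript $K$ denotes truncation at weight $K$, with $K$ large. Truncating Eq. (A5) and using Eqs. (B2) and (B3) gives

$$\langle A\rangle=\alpha_K+\sum_j\beta_{j,K}\langle I_{j,K}\rangle+O(\delta^K). \tag{C1}$$

To evaluate $\langle I_{j,K}\rangle$ we need a nonpolynomial test function. It varies on the scale

$$\ell=\sqrt\varepsilon/\delta^k\le\delta,$$

which can be far smaller than $\delta$.

**The test function.** With $\nu=\nu_K$, define for $\sigma\ge0$

$$\varphi(\sigma)=\frac{\eta^{k-j}}{\varepsilon}\int_\sigma^\infty(u^j-m_j)\exp\Big(\frac1\varepsilon\int_\sigma^up_\nu\Big)\,du.$$

Differentiation and the definition of $m_j$ give

$$\varepsilon\varphi'+p_\nu\varphi=\eta^{k-j}(m_j-\sigma^j),\qquad\varphi(0)=0. \tag{C2}$$

We claim that

$$|\varphi^{(i)}(\sigma)|\le C_i(\ell^2+\sigma)^{-i},\qquad i\ge0. \tag{C3}$$

*Case $k=1$, any ratio $\mu/\sqrt\varepsilon$.* The substitution $u=\sigma+\varepsilon X$ gives

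$$\varphi=1-(m_1-\nu)\int_0^\infty e^{(\nu-\sigma)X-\varepsilon X^2/2}\,dX.$$

Since $\varphi(0)=0$, this equals $1-\mathbb E\,e^{-\sigma X}$, where $X\ge0$ has density proportional to $e^{\nu X-\varepsilon X^2/2}$. Thus $0\le\varphi\le1$, and $|\varphi^{(i)}|\le\min(\mathbb EX^i,\,C_i\sigma^{-i})$ for $i\ge1$.

The moments of $X$ increase with $\nu$. For $\nu\ge0$, $X$ is a Gaussian of mean $\nu/\varepsilon$ and variance $1/\varepsilon$, conditioned on an event of probability at least $1/2$. Hence $\mathbb EX^i\le C_i(|\nu|/\varepsilon+\varepsilon^{-1/2})^i\le C_i'\ell^{-2i}$, which proves Eq. (C3).

*Case $k\ge2$, in the critical window.* Here $\ell^2$ is comparable to $\eta$. Rescaling $\sigma$ by $\eta$ reduces the claim to $\varepsilon=1$ and bounded $\nu$. For bounded $\sigma$ it follows by continuity.

For large $\sigma$, put $u=\sigma+X$ and $\Psi=-\int_\sigma^{\sigma+X}p_\nu$. Then $\Psi$ is comparable to $X(\sigma+X)^k$, and $\partial_X\Psi$ is comparable to $(\sigma+X)^k$. Also $|\partial_\sigma^i\Psi|\le C_i\sigma^{-i}\Psi$. Differentiating under the integral gives

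$$|\varphi^{(i)}|\le C_i\sigma^{-i}\int_0^\infty e^{-\Psi/2}\,\partial_X\Psi\,dX=2C_i\sigma^{-i}.$$

This proves Eq. (C3) in the second case.

For small $s$, where $\sigma_K$ is comparable to $s$ and $\sigma_K'>1/2$, set

$$\psi(s)=\varphi(\sigma_K(s)),\qquad G(s)=\int_0^sh_K(u)\psi(u)\,\frac{du}u.$$

The function $\psi$ obeys the bounds (C3) in the variable $s$. So does $G$ for $i\ge1$. For $s\ge\ell^2$ this follows from Leibniz's rule. For $s\le\ell^2$ it follows from $G'(s)=\int_0^1(h_K\psi)'(\tau s)\,d\tau$, which uses $\psi(0)=0$. Moreover $|G|\le C/\varepsilon$.

**Weights control sizes.** Let $\mathcal S^r$ be the class of families of functions satisfying

$$|\partial_y^c\,\partial_{z,\bar z}^b\,g|\le C_{bc}\,\varrho^{\,r-|c|}(\ell+|z|)^{-|b|}\quad\text{for all }b,c,$$

uniformly in $\mu$ and $\varepsilon$. Leibniz's rule gives the following facts.

- A smooth function starting at weight $r'$ lies in $\mathcal S^{r'}$, because $\ell+|z|\le C\varrho$. Multiplication by it raises $r$ by $r'$.
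- Multiplication by $\sqrt\varepsilon$ raises $r$ by $k+1$, and $\partial_y$ lowers it by one.
- The operators $z\partial_z$, $\bar z\partial_z$ and their conjugates preserve $r$.
- The operators $\sqrt\varepsilon\,\partial_z$ and $\sqrt\varepsilon\,\partial_{\bar z}$ raise $r$ by $k$, because $\sqrt\varepsilon/\ell=\delta^k$.

Every monomial of $\mathfrak g$ is a product of these operations. For $j=0$ this is the tangency to $\{z=0\}$. For $j\ge1$ it follows from $|b|\le j+1\le2j$. An element of $\mathfrak g$ of weight $r'$ therefore maps $\mathcal S^r$ into $\mathcal S^{r+r'}$.

By the chain rule, $\psi(|z|^2)\in\mathcal S^0$ and $P^i\psi\in\mathcal S^{2ki}$. The function $G(|z|^2)$ obeys the $\mathcal S^0$ bounds on all derivatives of positive order. Every monomial of $\mathfrak g$ contains a derivative, so one of weight $r'$ maps $G$ into $\mathcal S^{r'}$.

The same estimates apply to the Taylor remainders of the coefficients in Eq. (A1). For the $z$ component of $f$, we use that the remainder vanishes on $\{z=0\}$ and is thus a smooth combination of $z$ and $\bar z$. The last term of Eq. (A1) is $O(\varepsilon^K\ell^{-K-1})=O(\delta^K)$. Hence $(L-L_K)T_KG=O(\varrho^K)$.

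**Proof of Eqs. (5) and (12).** Put $\tilde B=(\sigma_K')^{-1}P+p_{\nu_K}(\sigma_K)$. By Eq. (A2), $L_KT_K-T_K\tilde L_K$ is a finite sum of products of elements of $\mathfrak g$, each of total weight above $K$. By Eq. (A3), $E_K\circ h_K-W_K\tilde B$ is a finite sum of smooth multiples of powers of $P$, again of weight above $K$. Since $\Theta G=h_K\psi$,

$$\begin{aligned}
LT_KG&=\gamma\,T_KE_K(h_K\psi)+O(\varrho^K)\\
&=\gamma\,T_KW_K\tilde B\psi+O(\varrho^K)\\
&=\gamma\,\eta^{k-j}\,(m_j-I_{j,K})+O(\varrho^K).
\end{aligned} \tag{C4}$$

The last line uses Eq. (C2) and $T_KW_K1=1$. Averaging with Eqs. (B2) and (B3) gives

$$\langle I_{j,K}\rangle=m_j(\nu_K,\varepsilon)+O(\eta^{j-k}\delta^K).$$

Insert this into Eq. (C1). By Borel's lemma, choose smooth functions $\alpha,\beta_j,\nu_j$ with the Taylor series of Appendix A. They differ from their truncations by $O(\delta^K)$.

For $k=1$ we have $\eta^{j-k}=1$. The derivative $\Phi'=1-\Phi\,(\Phi-t)$ is a variance and lies in $(0,1)$, so $m_1$ is 1-Lipschitz in $\nu$. The total error is $O(\delta^K)$. Since $K$ is arbitrary, Eq. (5) follows.

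For $k\ge2$, $\delta$ is comparable to $\sqrt\eta$ in the window. Both $\eta^{j-k}$ and the Lipschitz constants of the $m_j$ are bounded there by fixed powers of $1/\varepsilon$. Taking $K$ large gives Eq. (12). ∎

### Appendix D: Deterministic limit, uniqueness and the hierarchy

Here $k=1$.

**Deterministic limit.** At $\varepsilon=0$, both $I_1$ and $f\cdot\nabla u$ vanish at $x=0$. Equation (A5) then gives $\alpha_A(\mu,0)=A_*(\mu)$.

On $\{z\ne0\}$, the calculation (C4) also holds with $\varepsilon=\ell=0$, $\psi=1$ and $G'=h_K/s$. It gives

$$f\cdot\nabla(T_KG)=\gamma(\nu_K-I_{1,K})+O(\varrho^K).$$

The limit cycle avoids the strong stable manifold $\{z=0\}$ and has $\varrho=O(\sqrt\mu)$. Averaging this identity and Eq. (A5) over one period proves the second part of Eq. (6).

**Uniqueness.** Suppose that two triples $(\alpha,\beta,\nu)$ of the stated form represent $\langle|z|^2\rangle$. The triple constructed above has $\beta(0,0)=1$. Put $\mu=\tau\sqrt\varepsilon$ and expand in $\sqrt\varepsilon$. At the lowest order at which the triples differ,

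$$\hat\alpha(\tau)+\hat\beta(\tau)\Phi(\nu_c\tau)+\hat\nu(\tau)\Phi'(\nu_c\tau)=0,$$

with polynomials that are not all zero.

Let $R=\Phi-t$, so that $\Phi'=1-tR-R^2$. As $t\to\infty$, $R\sim e^{-t^2/2}/\sqrt{2\pi}$. Thus $1,R,R^2$ are linearly independent over the polynomials, and so are $1,\Phi,\Phi'$. This contradiction shows that the series of $\nu$ is unique. The same argument with $\hat\nu=0$ gives the uniqueness of $\alpha_A$ and $\beta_A$.

**Hierarchy.** In the window, a term $\mu^i\varepsilon^j$ of $\beta_A$ contributes to $A_{\rm sing}$ at order $\varepsilon^{(i+2j+1)/2}$. Together with Eq. (6), this gives Eqs. (8) and (9).

For $n_*\ge4$, $\varepsilon^{-3/2}A_{\rm sing}$ is smooth in $(t,\sqrt\varepsilon)$ and equals $\beta_{01}\Phi(t)$ at $\varepsilon=0$. The difference quotients of $\alpha_A$ are bounded, and those of the remainder in Eq. (5) tend to zero. This proves Eq. (10).

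Finally, $A'=\varepsilon^{-1}(L-f\cdot\nabla)|z|^4$ is a smooth observable that starts at weight two. Its radial part at that weight is $d\,\partial_z\partial_{\bar z}|z|^4=4\gamma s$, so $\beta_{A'}(0,0)=4\gamma$. By Eq. (B3), $\langle f\cdot\nabla|z|^4\rangle=-\varepsilon\langle A'\rangle$ to all orders. Uniqueness then shows that $f\cdot\nabla|z|^4$ has $\beta_{01}=-4\gamma$.

### Appendix E: Coefficients of the ring oscillator

Use the unrescaled mode $z=N^{-1}\sum_jx_je^{-i\theta j}$, with $\theta=\pi-\pi/N$. Its eigenvalue is $2[(e^a-1)e^{i\pi/N}-1]$. The vector field is odd, so the resonant cubic coefficient can be read off directly. It equals $(e^{-i\theta}-1)|e^{-i\theta}-1|^2-e^ae^{-i\theta}$. At $x=0$, each stage has $w_{i+}+w_{i-}=2e^a+2$. At onset these expressions give

$$\kappa=2(1+c_N),\qquad l_1=-(1+c_N)(1+2c_N),\qquad d=\frac{2(1+2c_N)}{Nc_N},$$

and hence Eq. (14).

For $N=3$ we have $\kappa=-l_1=3$ and $\mu_\Omega^2=4\varepsilon/9$. With $y=(x_1+x_2+x_3)/3$,

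$$\frac{\dot\Sigma(x)-\dot\Sigma(0)}{2\ln3}=9\mu s-\tfrac92s^2+\tfrac92y^2+\dots$$

The omitted terms either have weight four and contain $y$, or have higher weight. By Step 3, and because only even weights occur in Eq. (5), their averages are $\mathcal O_3$.

The same observation applied to $\langle Ly^2\rangle=0$ gives $-12\langle y^2\rangle+8\varepsilon/3=\mathcal O_3$. Applied to $\langle Ls\rangle=0$, it gives $\langle s^2\rangle=\mu\langle s\rangle+4\varepsilon/9+\mathcal O_3$. Equation (7) gives $\langle s\rangle=\mu_\Omega\Phi(t)+\mathcal O_2$. The average of the right side is therefore

$$\tfrac92\mu\mu_\Omega\Phi(t)-2\varepsilon+\varepsilon+\mathcal O_3=\varepsilon[2t\Phi(t)-1]+\mathcal O_3,$$

which is Eq. (15).

---

### References

[1] B. Nguyen, U. Seifert, and A. C. Barato, J. Chem. Phys. **149**, 045101 (2018).

[2] A. Gopal, M. Esposito, and J. Meibohm, *Dissipation and fluctuations of CMOS ring oscillators close to criticality*, arXiv:2512.00188.

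[3] B. Remlein and M. Esposito, *Singular behavior of observables at Hopf bifurcations*, arXiv:2605.05194.

[4] W. H. Nesse and C. J. Hutchinson, *Mean values at Hopf points and oscillation-induced gain modulation*, arXiv:2510.03593.

[5] K. Tamano and K. Saito, *Universal criticality of entropy production in chemical reaction networks*, arXiv:2605.03192.

[6] N. G. van Kampen, *Stochastic Processes in Physics and Chemistry* (North-Holland, 1981).

[7] H. Risken, Z. Phys. **186**, 85 (1965).

[8] F. Baras, M. Malek Mansour, and C. Van den Broeck, J. Stat. Phys. **28**, 577 (1982); P. Coullet, C. Elphick, and E. Tirapegui, Phys. Lett. A **111**, 277 (1985).

[9] T. Xiao, Z. Hou, and H. Xin, J. Phys. Chem. B **113**, 9316 (2009).

[10] K. Matsumoto and S.-i. Sasa, *Singularity of information flow at the Hopf bifurcation point*, arXiv:2603.02632.

[11] M. Aleandri and P. Dai Pra, *Long time fluctuations at critical parameter of Hopf's bifurcation*, arXiv:2409.01270.

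[12] J. Sjöstrand, Asymptotic Anal. **6**, 29 (1992).

[13] C. Chester, B. Friedman, and F. Ursell, Proc. Cambridge Philos. Soc. **53**, 599 (1957); N. Bleistein, Commun. Pure Appl. Math. **19**, 353 (1966).

[14] M. Mangel, Physica A **97**, 597 (1979).

[15] A. D. Barbour, Probab. Theory Relat. Fields **84**, 297 (1990); A. Braverman, J. G. Dai, and X. Fang, *High order steady-state diffusion approximations*, arXiv:2012.02824.

[16] X. Cabré, E. Fontich, and R. de la Llave, Indiana Univ. Math. J. **52**, 283 and 329 (2003).

[17] B. Hajek, Adv. Appl. Probab. **14**, 502 (1982).

[18] F. W. Wilson, Trans. Amer. Math. Soc. **139**, 413 (1969).
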